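\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Multiple points of hypersurfaces in a symplectic manifold]{Classification and topological rigidity\\ of multiple points of hypersurfaces\\ in a symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r$ we construct complete systems of invariants, smooth and topological, of an immersed hypersurface of a symplectic manifold at a generic $r$-fold point. Triple points have no moduli. Points with $r\ge5$ have functional moduli and are rigid: two of them which are related by a symplectic homeomorphism are related by a symplectic diffeomorphism. Quadruple points are of two kinds. One kind is rigid, and the other has exactly two topological moduli.
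\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple points of immersed hypersurfaces}
A hypersurface immersed in a $2n$-dimensional symplectic manifold can have stable self-intersections of any multiplicity $r\le 2n$. Such a point is described by a tuple of germs
\begin{equation}\label{tu}
\bS=\left(\R^{2n},\ \omega,\ S_1,\dots,S_r\right)_0,\qquad S_i=\{f_i=0\},
\end{equation}
where $\omega$ is symplectic and the covectors $df_i(0)$ are independent. Objects are $C^\infty$ unless stated otherwise. We write $X_f$ for the Hamiltonian field of $f$, put $\{f,g\}=dg(X_f)$, and set $a_{ij}=\{f_i,f_j\}$. The \emph{characteristics} of $S_i$ are the trajectories of $X_{f_i}$ in $S_i$. The tuple is \emph{regular} if $a_{ij}(0)\ne0$ for all $i\ne j$. A property is \emph{generic} if it holds for an open dense set of jets of some finite order.

Two tuples $\bS,\bS'$ are \emph{equivalent} if a local symplectomorphism takes each $S_i$ to $S_i'$. They are \emph{topologically equivalent} if a local homeomorphism takes each $S_i$ to $S_i'$ and characteristics to characteristics. Nothing else is required of this homeomorphism. A symplectic homeomorphism taking each $S_i$ to $S_i'$ is a topological equivalence, by Proposition \ref{prop-HLS} below.

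Domitrz, Janeczko and Zhitomirskii \cite{DJZ} classified generic \emph{double} points of immersed submanifolds of any dimension, and found numerical and functional moduli. Their work leads to two questions. What happens at points of higher multiplicity? Do symplectic moduli disappear in the topological classification, as the moduli of generic smooth mappings do? We answer both questions for hypersurfaces, where all multiplicities up to $2n$ occur.

\subsection{The cases $r=2$ and $r=3$}
Melrose \cite{Me} proved that all regular pairs are equivalent. He also found a smooth normal form for the first degeneration, a glancing pair. The analytic version of the latter result fails \cite{Os,Vo}. The related problem of a function and a hypersurface is studied in \cite{KZ,Ko}. We know of no earlier classification for $r\ge3$. A third hypersurface turns out to bring no moduli.

\begin{thm}\label{thm-three}
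Up to the numbering of the hypersurfaces, every regular triple is equivalent to the triple
$\{p_1=0\}$, $\{q_1=0\}$, $\{p_1+q_1+p_2=0\}$ with $\omega=\sum dp_i\wedge dq_i$.
\end{thm}

\subsection{Moduli and rigidity in the case $r\ge4$}
In section \ref{sec-hol} we associate with a regular tuple its \emph{holonomy}, a collection of symplectomorphisms of the space of characteristics of $S_1$.

\begin{thm}\label{thm-moduli}
For $r\ge3$ the holonomy, up to symplectic conjugacy, is a complete invariant of a regular tuple. For $r\ge4$ it has functional moduli, which amount to $r(r-3)/2$ functions of $2n-2$ variables.
\end{thm}

The count is made precise in section \ref{sec-count}. To state the topological results, call a regular quadruple \emph{definite} if the three terms of the Pfaffian
$$P=a_{14}a_{23}+a_{12}a_{34}+a_{13}a_{42}$$
have the same sign at $0$, and \emph{indefinite} otherwise. Both conditions are open and do not depend on the numbering. Our main result is the following.

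\begin{thm}\label{thm-rigid}
Let $\bS$ be a generic tuple with $r\ge5$, or a generic indefinite quadruple. Let $H$ be a topological equivalence between $\bS$ and any regular tuple $\bS'$. Then there are a constant $k\ne0$ and a local diffeomorphism $\Psi$ such that
$$\Psi^*\omega'=k\omega,\qquad \Psi(S_i)=S_i',\qquad \Psi=H\ \text{ on every }\ S_i\cap S_j,\ i\ne j.$$
If $H$ is a symplectic homeomorphism, then $k=1$. If both tuples are real-analytic, then $\Psi$ can be chosen real-analytic.
\end{thm}

Thus the topology of the characteristic foliations determines all the functional moduli, up to one constant factor in $\omega$. The remaining generic case behaves in the opposite way. If $P(0)\neq 0$, the functions
\begin{equation}\label{h}
h_1=a_{14}a_{23}/P,\qquad h_2=a_{12}a_{34}/P,\qquad h_3=a_{13}a_{42}/P
\end{equation}
on $Q=S_1\cap\dots\cap S_4$ do not depend on the choice of the $f_i$, and their sum is $1$. By analogy with \cite{DJZ} we call $h=(h_1,h_2,h_3)$ the \emph{characteristic Hamiltonians}.

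\begin{thm}\label{thm-definite}
Two generic definite quadruples are topologically equivalent if and only if $h(0)=h'(0)$.
\end{thm}

So definite quadruples have functional moduli in the smooth classification and just two moduli in the topological one. We do not classify them under symplectic homeomorphisms.

The closest precedents of Theorem \ref{thm-rigid} are the topological rigidity of webs \cite{DJ} and of non-solvable groups of conformal germs in one variable \cite{Sh,Na}. Neither applies here, since each $S_i$ carries a single foliation and the holonomy preserves volume. In higher codimension symplectic homeomorphisms can be very flexible: they may shrink a symplectic disc in $\R^6$ \cite{BO}.

\subsection{Tools}\label{sec-tools}
A homeomorphism between open subsets of symplectic manifolds is \emph{symplectic} if both it and its inverse are locally uniform limits of symplectic embeddings. We use one result of $C^0$ symplectic topology. For hypersurfaces it is due to Opshtein \cite{Op}.

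\begin{prop}[{\cite[Theorem 1]{HLS1}}]\label{prop-HLS}
If a symplectic homeomorphism takes a coisotropic submanifold $C$ to a smooth submanifold $C'$, then $C'$ is coisotropic, and the characteristic foliation of $C$ goes to that of $C'$.
\end{prop}

We also use standard consequences of the method of generating functions \cite{AG}. A symplectomorphism has \emph{order} $m\ge3$ along a submanifold $Y$ if it is the time-one map of a time-dependent Hamiltonian vanishing to order at least $m$ on $Y$. It has order $3$ whenever its $1$-jet along $Y$ is that of the identity. Its \emph{leading term} is the time average of the part of degree $m$ of the Hamiltonian in the normal variables. Leading terms add under composition, and a map with zero leading term has order $m+1$.

Finally, a function on a union of coordinate hyperplanes which is smooth, or analytic, on each of them has an extension of the same class. This follows from the inclusion--exclusion formula.

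\subsection{Structure of the paper}
Section \ref{sec-hol} reduces the problem to the holonomy. The idea of passing to the dynamics of characteristics on the intersections is taken from \cite{Me}. Section \ref{sec-char} studies the linear holonomy of a quadruple. Section \ref{sec-rigid}, the core of the paper, shows that a topological conjugacy of holonomies is smooth under a generic condition on an indefinite quadruple. The four theorems are deduced in section \ref{sec-final}.

\section{Holonomy and the reduction theorem}\label{sec-hol}

\subsection{Holonomy}
Let $\bS$ be regular. Put $Q_{ij}=S_i\cap S_j$, $Q_{ijl}=Q_{ij}\cap S_l$ and $D=\bigcup Q_{ij}$. Let $\pi_i:S_i\to B_i$ be the projection to the space of characteristics. This space has a symplectic form $\omega_i$ with $\pi_i^*\omega_i=\omega|_{TS_i}$. By regularity, $\pi_i$ restricts to a symplectomorphism $Q_{ij}\to B_i$. We obtain symplectomorphisms
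$$\tau_{ji}=\pi_j\circ(\pi_i|_{Q_{ij}})^{-1}:\ B_i\to B_j .$$

\begin{defn}
The \emph{holonomy} of $\bS$ is the collection of symplectomorphisms $g_{jl}=\tau_{1l}\tau_{lj}\tau_{j1}$ of $B=B_1$, where $2\le j,l\le r$ and $j\ne l$.
\end{defn}

Clearly $g_{lj}=g_{jl}^{-1}$, and $g_{jl}$ fixes the hypersurface $\pi_1(Q_{1jl})$ pointwise. To find its differential at a point of $Q_{1jl}$, scale $f_j,f_l$ so that $a_{1j}=a_{1l}=1$ at this point. Then $\eta_{jl}=df_l-df_j$ descends to a covector on $B$. Project a vector $v$ tangent to $Q_{1j}$ along $X_{f_j}$ to $\ker df_l$, and then along $X_{f_l}$ to $\ker df_1$. The result is
\begin{equation}\label{dg}
dg_{jl}(v)=v+\frac{\eta_{jl}(v)}{a_{jl}}\,(X_{f_l}-X_{f_j}).
\end{equation}

\subsection{Twists}
A \emph{twist} is a germ of a symplectomorphism $g$ which fixes a hypersurface $L$ pointwise and has $dg(0)\ne\id$. Its fixed set is exactly $L$, because some component of $g-\id$ has non-zero differential. By (\ref{dg}), the holonomy around any three of the $S_i$ is a twist. The proof of the next lemma adapts Melrose's treatment of the billiard map in \cite{Me}.

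\begin{lem}\label{lem-twist}
In suitable Darboux coordinates $(x,y,z)$, with $X_y=\partial_x$, a twist has the form $T(x,y,z)=(x+\varepsilon y,\,y,\,z)$, where $\varepsilon=\pm1$.
\end{lem}

\begin{proof}
Let $L=\{y=0\}$. Along $L$ the differential of $g$ is a transvection $v\mapsto v+b\,dy(v)X_y$ with $b\ne0$. Replace $y$ by $|b|^{1/2}y$ and complete it to Darboux coordinates. Then $E=T^{-1}g$ has order $3$ along $L$.

Suppose that $E$ has order $m\geq 3$. The time-one map of $K=c(x,z)y^{m-1}$ changes $y$ by $O(y^2)$ and $x,z$ by $O(y)$. Conjugating $g$ by it therefore adds to the leading term of $E$ that of $K-K\circ T$, which is $-\varepsilon c_xy^m$. Integrating in $x$, we can raise the order of $E$. All these steps take place along a fixed box in $L$. By Borel's lemma, applied to a generating function, we may assume that $E$ is generated by a Hamiltonian which is flat along $L$. Cut this Hamiltonian off outside a neighbourhood of $0$.

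Now $T^{-N}g^N=E_{N-1}\cdots E_0$, where $E_j=T^{-j}ET^j$. Consider the region $|x|\le2$, $\delta\le|y|\le8\delta$. There $E_j=\id$ for $j>C/\delta$. For $j\le C/\delta$, the map $E_j-\id$ and all its derivatives are $O(\delta^M)$ for every $M$. Hence $T^{-N}g^N$ stabilizes, as $N\to\infty$, for $|x|<1$ and small $y\ne0$. The limit $\Phi$ is symplectic, $\Phi-\id$ extends flatly to $L$, and $\Phi g=T\Phi$.
\end{proof}

\subsection{Tuples with the same holonomy}
A topological equivalence $H$ induces homeomorphisms $\phi_i:B_i\to B_i'$ with $\phi_j\tau_{ji}=\tau'_{ji}\phi_i$. In particular $\phi_1$ conjugates the holonomies, and $\phi_1$ determines $H|_D$. If $H$ is a symplectomorphism, so is $\phi_1$. Here is the converse.

\begin{thm}\label{thm-reduction}
Let $r\ge3$. Every symplectomorphism $\phi_1:B_1\to B_1'$ conjugating the holonomies of two regular tuples is induced by an equivalence of the tuples. The same holds in the analytic category.
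\end{thm}

\begin{proof}
Put $\phi_j=\tau_{j1}'\phi_1\tau_{1j}$. Then $\phi_j\tau_{ji}=\tau'_{ji}\phi_i$ for all $i\neq j$. So there are diffeomorphisms $\psi_{ij}:Q_{ij}\to Q_{ij}'$ covering both $\phi_i$ and $\phi_j$. Since $\pi_i(Q_{ijl})$ is the fixed set of $\tau_{il}\tau_{lj}\tau_{ji}$, the map $\psi_{ij}$ takes $Q_{ijl}$ to $Q'_{ijl}$ and agrees there with $\psi_{il}$. Thus the $\psi_{ij}$ define a map $\psi:D\to D'$.

Write $S_i'=B_i'\times\R$. Extend the second component of $\psi|_{D\cap S_i}$ to a function $t_i$ on $S_i$, and put $\Psi_i=(\phi_i\pi_i,t_i)$. The differential of $\Psi_i$ maps each $T_0Q_{ij}$ onto $T_0Q'_{ij}$. As $r\ge3$, it is surjective, and $\Psi_i$ is a diffeomorphism. The maps $\Psi_i$ agree on $D$, and extend in the same way to a diffeomorphism of $\R^{2n}$.

We may therefore assume that $S_i=S_i'$ are coordinate hyperplanes, that $\phi_i=\id$, and that $\omega'-\omega$ has zero pullback to each $S_i$. Any two coordinate axes lie in a common $S_i$, so $\omega'(0)=\omega(0)$, and the forms $\omega^t=\omega+t(\omega'-\omega)$ are symplectic. The radial homotopy gives a primitive $\alpha$ of $\omega'-\omega$ which vanishes at $0$ and has zero pullback to each $S_i$. Moser's field $Y_t$, defined by $i_{Y_t}\omega^t=-\alpha$, is then tangent to the characteristics of every $S_i$. Its flow is the required equivalence.
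\end{proof}

\section{Characteristic Hamiltonians and the linear holonomy}\label{sec-char}

\subsection{The linear holonomy of a quadruple}
Let $\bS$ be a regular quadruple, and put $g_1=g_{23}$, $g_2=g_{34}$, $g_3=g_{42}$. We identify $Q$ with $\pi_1(Q)\subset B$. It is the transversal intersection of the fixed hypersurfaces of $g_1$ and $g_2$, and $g_3$ fixes it too.

At a point $q\in Q$ scale the $f_j$ so that $a_{1j}=1$. The Poisson bracket of $\eta_{23}$ and $\eta_{34}$ is then $a_{23}+a_{34}+a_{42}=P$. So $Q$ is symplectic exactly when $P\ne0$, which we now assume. By (\ref{dg}), in the coordinates $(\eta_{23},\eta_{34})$ the maps $g_a$ act on the normal plane $N_q=T_qB/T_qQ$ by
\begin{equation}\label{A}
A_1=\begin{pmatrix}1&0\\ h_1^{-1}&1\end{pmatrix},\quad
A_2=\begin{pmatrix}1&-h_2^{-1}\\0&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1-h_3^{-1}&-h_3^{-1}\\ h_3^{-1}&1+h_3^{-1}\end{pmatrix}.
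\end{equation}
Denote by $\Gamma(h)\subset SL_2(\R)$ the group which they generate. One checks that
\begin{equation}\label{traces}
\tr A_aA_b=2-\frac1{h_ah_b}\quad(a\ne b),\qquad \tr A_3A_2A_1=2 .
\end{equation}
Since $h_1+h_2+h_3=1$, these traces determine $h$.

\subsection{Topological invariance}
Let $w$ denote a pair of defining functions of $Q$ in $B$, and $w'$ such a pair for $Q'$.

\begin{prop}\label{prop-normal}
Let $\bS,\bS'$ be regular quadruples with $P(0)\ne0$, and let a homeomorphism $\phi:B\to B'$ conjugate their holonomies. Then $\phi(Q)=Q'$, and there are linear isomorphisms $J_q:N_q\to N'_{\phi(q)}$, continuous in $q$, such that
$$w'(\phi(u))=J_qw(u)+o(|w(u)|)\qquad\text{as } u\to q\in Q.$$
Moreover $P'(0)\ne0$ and $h'\circ\phi=h$ on $Q$.
\end{prop}

\begin{proof}
First let $\phi$ conjugate two twists, written as in Lemma \ref{lem-twist}. It takes $L$ to $L'$. Fix a small $t\ne0$ and a point $u\in L$. Given $u_j\to u$ with $u_j\notin L$, choose integers $N_j$ with $\varepsilon N_jy(u_j)\to t$. Passing to the limit in $\phi T^{N_j}u_j=T'^{N_j}\phi u_j$, we see that $y'(\phi u_j)/y(u_j)$ has a limit $\varkappa(u)$, and that
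\begin{equation}\label{kappa}
\phi(\exp(tX_y)u)=\exp(\varepsilon\varepsilon'\varkappa(u)\,tX_{y'})\,\phi(u).
\end{equation}
This formula shows that $\varkappa(u)$ is independent of the sequence, continuous and non-zero. Thus $y'\circ\phi=\varkappa y$ near $0$, with a continuous non-vanishing function $\varkappa$.

Applying this to $g_1$ and $g_2$ gives $y_a'\circ\phi=\varkappa_ay_a$ for $a=1,2$. As $(y_1,y_2)$ defines $Q$, the first assertion follows. Evaluate $y_2'$ on (\ref{kappa}) for $g_1$, with $u\in Q$, divide by $t$ and let $t\to0$. We get $\varkappa_2\{y_1,y_2\}=\pm\varkappa_1\{y_1',y_2'\}\circ\phi$, so $P'\ne0$. Finally, $J_q$ conjugates the matrices $A_a$ to the matrices $A_a'$, and (\ref{traces}) gives $h'\circ\phi=h$.
\end{proof}

\subsection{Density of the linear holonomy}

\begin{lem}\label{lem-dense}
Consider the triples $h$ of non-zero numbers with sum $1$. Those for which $\Gamma(h)$ is dense in $SL_2(\R)$ form an open set. This set is dense in the region where the $h_a$ do not all have the same sign.
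\end{lem}

\begin{proof}
The matrices $A_1,A_2$ generate a Zariski dense subgroup, so $\Gamma(h)$ is either dense or discrete. By Shimizu's lemma \cite{Shi}, a discrete group containing $A_2$ has no element whose lower left entry $c$ satisfies $0<|c/h_2|<1$. A dense group has such an element. This proves openness.

For $h=(\frac13,\frac13,\frac13)$ the $A_a$ freely generate a subgroup of $PSL_2(\R)$. Indeed, the ping-pong lemma applies to the three open arcs into which the points $-2,-\frac12,1$ divide $\R P^1$. Hence the $A_a$ are free generators for all $h$ outside countably many algebraic curves.

Suppose that for such an $h$ the group is discrete, and consider the quotient of the hyperbolic plane. The elements $A_1$, $A_2$, $A_3$, $A_3A_2A_1$ are parabolic and are not proper powers, so they are represented by simple loops around cusps. Their homology classes $e_1,e_2,e_3,e_1+e_2+e_3$ differ even up to sign, so the four cusps are distinct. The fundamental group has rank $3$, and therefore the surface is a sphere with four punctures. The four loops, when oriented as boundaries, have sum zero in homology. It follows that $A_1,A_2,A_3$ turn in the same sense. But the sense of $A_a$ is the sign of the quadratic form $\det(v,A_av)$, which is the sign of $h_a$.
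\end{proof}

\subsection{The genericity conditions}

\begin{defn}
A regular quadruple satisfies \emph{condition} (R) if $P(0)\ne0$, the group $\Gamma(h(0))$ is dense, and $T_0Q$ is spanned by the fields $X_{h_1},X_{h_2}$ on $Q$ and their iterated Lie brackets.
\end{defn}

For $n=2$ the manifold $Q$ is a point and the last requirement is empty.

\begin{prop}\label{prop-generic}
A generic indefinite quadruple satisfies {\rm(R)}. A generic tuple with $r\ge5$ contains a quadruple satisfying {\rm(R)}. If $n\ge3$, a generic quadruple has $dh_1\wedge dh_2\ne0$ at $0$.
\end{prop}

\begin{proof}
Take the $f_i$ as coordinates on $\R^4$. On $\R^4\times Q$ consider the forms $\omega_Q+\frac12d\big(\sum b_{ij}(q)f_i\,df_j\big)$, where $b$ is skew-symmetric and invertible. Along $Q$ the matrix $(a_{ij})$ is, up to sign, $b^{-1}$. So the functions $h$ can be prescribed at will.

Let $n\ge3$, and let $(s,t,z_1,z_2,\dots)$ be Darboux coordinates on $Q$ with $\{s,t\}=1$. The functions $h_1=c_1+s$ and $h_2=c_2+t+\sum t^iz_i$ have independent differentials and satisfy the bracket condition. Both properties are thus guaranteed by the non-vanishing of a non-zero rational function of a finite jet of $(f_1,\dots,f_4)$, taken in Darboux coordinates. Hence they are generic. The value $h(0)$ depends submersively on the $1$-jet, and Lemma \ref{lem-dense} completes the proof for quadruples.

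If $r\ge5$, scale the $f_j$ so that $a_{1j}(0)=1$. Two of the numbers $a_{23},a_{24},a_{25}$ have the same sign, say $a_{2l}$ and $a_{2m}$. Then $(S_1,S_2,S_l,S_m)$ is indefinite.
\end{proof}

\section{Rigidity of the holonomy}\label{sec-rigid}

\begin{thm}\label{thm-holrigid}
Let $\bS$ satisfy {\rm(R)} and let $\bS'$ be a regular quadruple. Every homeomorphism germ $\phi:B\to B'$ conjugating their holonomies is a diffeomorphism, and $\phi^*\omega_1'=k\omega_1$ for a constant $k$. If both quadruples are analytic, so is $\phi$.
\end{thm}

The proof occupies this section. We denote by $\gamma$ a word in the $g_a^{\pm1}$, by $\gamma'$ the same word for $\bS'$, and by $A_\gamma(q)$ the action of $\gamma$ on $N_q$. Shrink $Q$ so that (R) holds at each of its points. All words fix $Q$ pointwise, so each relation $\phi\gamma=\gamma'\phi$ holds on some neighbourhood of the whole of $Q$. Let $k(q)$ be the determinant of $J_q$ with respect to the symplectic forms of the normal planes.

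\subsection{Smoothness on $Q$}

\begin{lem}\label{lem-drift}
Let $0<\tr A_\gamma(0)<1$, and let $\theta(q)$ be the rotation angle of $A_\gamma(q)$. Then near $0$ the function $\tilde\theta=\theta\circ\phi^{-1}$ on $Q'$ is smooth, $k$ is constant along the trajectories of $X_\theta$, and for small $t$
$$\phi(\exp(tX_\theta)q)=\exp(k(q)\,tX_{\tilde\theta})\,\phi(q).$$
\end{lem}

\begin{proof}
Write $B$ as a symplectic product $Q\times\mathbb C$ in which $A_\gamma(q)$ is multiplication by $e^{i\theta(q)}$ and $I=|w|^2/2$ generates the rotations $e^{it}$. The time-one map of $\theta I$ is
$$R(q,w)=\big(\exp(IX_\theta)q,\ e^{i\theta(q)}w\big),$$
and $R^{-1}\gamma$ has order $3$ along $Q$. Conjugation by the time-one map of a function $K$, homogeneous of degree $3$ or $4$ in $w$, adds $K(q,w)-K(q,e^{i\theta}w)$ to the leading term of that degree. Since $e^{ij\theta}\ne1$ for $1\le j\le4$, two steps of Birkhoff normalization make $R^{-1}\gamma$ a map of order $4$ with leading term $c(q)I^2$.

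Now one application of $\gamma$ changes $I$ by $O(I^{5/2})$ and $q$ by $IX_\theta+O(I^2)$. Let $u_j\to q$ with $u_j\notin Q$, and choose integers $N_j$ with $N_jI(u_j)\to t$. The convergence of Euler's broken lines gives
\begin{equation}\label{drift}
\gamma^{N_j}u_j\to\exp(tX_\theta)q,\qquad I(\gamma^{N_j}u_j)/I(u_j)\to1 .
\end{equation}
The same holds for $\gamma'$, with functions $\theta'$ and $I'$. The map $J_q$ conjugates the two rotations. Hence $\tilde\theta=(\operatorname{sign}k)\,\theta'$, and $I'(\phi u)/I(u)\to|k(q)|$ as $u\to q$. Apply $\phi$ to (\ref{drift}). The first limit gives the relation between the flows, and the second gives the constancy of $k$.
\end{proof}

\begin{lem}\label{lem-Q}
Near $0$ the function $k$ is constant, $\phi|_Q$ is a diffeomorphism multiplying the symplectic form by $k$, and $J_q$ is smooth in $q$.
\end{lem}

\begin{proof}
We first show that two words as in Lemma \ref{lem-drift} can be chosen so that their traces are local coordinates on the plane $\sum h_a=1$ at $h(0)$. Let $\xi$ be a tangent vector annihilating the traces of all such words. By Selberg's lemma $\Gamma(h(0))$ has a torsion-free subgroup of finite index, which is still dense. So one such word $\gamma$ has an angle $\theta$ incommensurable with $\pi$.

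For any word $\beta$ put $t_j=\tr A_\gamma^jA_\beta$. Both $t_j$ and $\xi t_j$ satisfy the recurrence $c_{j+1}+c_{j-1}=2c_j\cos\theta$. So both are linear combinations of $\cos j\theta$ and $\sin j\theta$. The amplitude of $t_j$ is at least $2$, since $\det A_\beta=1$. Thus $0<t_j<1$ for a set of phases $j\theta$ which is dense in an arc. For these $j$ we have $\xi t_j=0$, and hence $\xi t_j=0$ for all $j$. So $\xi$ annihilates all traces, and $\xi=0$ by (\ref{traces}).

Let $\theta_1,\theta_2$ be the angles of the two words. The fields $X_{\theta_1},X_{\theta_2}$ generate the same module as $X_{h_1},X_{h_2}$, so they satisfy the bracket condition. By the Chow--Rashevskii theorem (see \cite{Su}), some map
$$(t_1,\dots,t_M)\mapsto\exp(t_MX_{\theta_{i_M}})\cdots\exp(t_1X_{\theta_{i_1}})(0)$$
is a submersion at a small value of $t$ which it sends to $0\in Q$. By Lemma \ref{lem-drift}, $k$ is constant on the image of this map, and its composition with $\phi$ is smooth. So near $0$ the function $k$ is constant and $\phi|_Q$ is smooth.

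Consider the functions $F=\tilde F\circ\phi$ with $\tilde F$ smooth and $d\phi(X_F)=kX_{\tilde F}$. They form a Lie algebra, in which $\{F,G\}=k\{\tilde F,\tilde G\}\circ\phi$. It contains $\theta_1,\theta_2$, so the fields $X_F$ span $TQ$. This gives $\phi^*\omega'=k\omega$ on $Q$. Finally, $J_q$ intertwines two smooth families of absolutely irreducible representations and has determinant $k$. It is therefore determined up to sign, and smooth.
\end{proof}

Shrink $Q$ once more and replace $\omega'$ by $\omega'/k$. By the symplectic neighbourhood theorem we may now assume that
\begin{equation}\label{norm}
B=B'=Q\times\R^2,\qquad \phi|_Q=\id,\qquad J_q=\id .
\end{equation}
Then $\gamma$ and $\gamma'$ have the same $1$-jet along $Q$.

\subsection{Contraction towards $Q$}
Put $w=\rho e^{i\vartheta}$ and $s=\log\rho$. Outside $Q$ we use the \emph{cylindrical coordinates} $(q,\vartheta,s)$. In them a word takes the form
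\begin{equation}\label{cyl}
(q,\vartheta,s)\mapsto\big(q+O(\rho^2),\ \ \Theta(q,\vartheta)+O(\rho),\ \ s+\Lambda(q,\vartheta)+O(\rho)\big).
\end{equation}
The remainders keep their orders after differentiation. The functions $\Theta,\Lambda$ depend only on $A_\gamma$, and $\partial_\vartheta\Theta=e^{-2\Lambda}$ because $\det A_\gamma=1$. Let $e(u)=\phi(u)-u$, the difference being taken in these coordinates. By (\ref{norm}), $e\to0$ as $\rho\to0$.

Every vector of $\R^2$ is shortened by a factor greater than $4$ by some element of the dense group $\Gamma(h(0))$. So there are finitely many words $\gamma$ and a partition of unity $\chi_\gamma(\vartheta)$ with the following property near $0$:
$$\rho(\gamma u)\le\rho(u)/3\qquad\text{if } \vartheta(u)\in\operatorname{supp}\chi_\gamma .$$
We shrink $Q$ for the last time so that this holds along $Q$, and call such a move $u\mapsto\gamma u$ a \emph{contracting step}. For $q_0\in Q$ and small $\delta$, contracting steps preserve the set $U=\{|q-q_0|+\rho<\delta\}$. Any infinite sequence of them converges to a point of $Q$. All estimates below are locally uniform along $Q$.

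Consider the following statement, which holds for $m=1$:
\begin{equation}\tag{$*_m$}
\text{all the maps } \gamma^{-1}\gamma' \text{ have order } m+2 \text{ along } Q.
\end{equation}
It implies that $\gamma'-\gamma=O(\rho^m)$ in cylindrical coordinates, together with all derivatives, and that the $q$-component of this difference is $O(\rho^{m+2})$.

\begin{lem}\label{lem-est}
If $(*_m)$ holds, then $e=O(\rho^m)$, and the $q$-component of $e$ is $O(\rho^{m+2})$.
\end{lem}

\begin{proof}
Let $u_{j+1}=\gamma_ju_j$ be a sequence of contracting steps. Put $\rho_j=\rho(u_j)$ and $e_j=e(u_j)$, and let $a_j,b_j,c_j$ be the absolute values of the three components of $e_j$. They tend to zero. We have
$$e_j=\gamma_j'^{-1}(u_{j+1}+e_{j+1})-\gamma_j^{-1}(u_{j+1}).$$
The inverse of a contracting step contracts $\vartheta$. So (\ref{cyl}) gives
\begin{align*}
a_j&\le a_{j+1}+C\rho_j^2\,(|e_{j+1}|+\rho_j^m),\\
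b_j&\le \tfrac12b_{j+1}+Ca_{j+1}+C(\rho_j|e_{j+1}|+\rho_j^m),\\
c_j&\le c_{j+1}+C(a_{j+1}+b_{j+1})+C(\rho_j|e_{j+1}|+\rho_j^m).
\end{align*}
Suppose that $e=O(\rho^{l-1})$ with $l\le m$; this is so for $l=1$. Summing the three inequalities over $j$, in the order written, we get $e=O(\rho^l)$. By induction $e=O(\rho^m)$. The first inequality then gives the second assertion.
\end{proof}

\subsection{Normalization to all orders}

\begin{lem}\label{lem-step}
If $(*_m)$ holds, then $(*_{m+1})$ holds after a symplectic change of coordinates in $B'$ which is defined near $Q$ and preserves {\rm(\ref{norm})}.
\end{lem}

\begin{proof}
Let $V$ be the space of homogeneous polynomials of degree $m+2$ in $w$, and let $K_\gamma(q,\cdot)\in V$ be the leading term of $\gamma^{-1}\gamma'$. In Cartesian coordinates Lemma \ref{lem-est} reads
$$\phi(q,w)=\big(q+O(\rho^{m+2}),\ w+\xi(q,w)\big),\qquad \xi=O(\rho^{m+1}).$$
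The relation $\phi\gamma=\gamma'\phi$ gives $\xi\circ\gamma=A_\gamma(\xi+X_{K_\gamma})+O(\rho^{m+2})$, where the Hamiltonian field is taken in the $w$-plane.

The functions $\delta^{-m-1}\xi(q,\delta w)$ are locally bounded as $\delta\to0$. A subsequence converges weak-$*$ to some $\xi_0\in L^\infty_{loc}(Q\times\R^2)$. Under the same rescaling $\gamma$ converges in $C^1$ to $(q,A_\gamma(q)w)$. Therefore, for almost every $q$ and all $\gamma$,
$$A_\gamma^{-1}\xi_0(q,A_\gamma w)-\xi_0(q,w)=X_{K_\gamma}(w)\qquad\text{for almost every }w.$$

Fix such a $q$. The map $A\mapsto A^{-1}\xi_0\circ A-\xi_0$ is a continuous cocycle on $SL_2(\R)$ with values in distributions. On the dense subgroup $\Gamma(h(q))$ it takes values in the finite-dimensional space $\{X_K:K\in V\}$. So it does on the whole group. Finite-dimensional representations of $SL_2(\R)$ are completely reducible, and hence this cocycle is a coboundary: for some $K\in V$,
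\begin{equation}\label{cob}
K_\gamma=K\circ A_\gamma-K\qquad\text{for all }\gamma.
\end{equation}

For the three generators, (\ref{cob}) is a linear system for $K$ depending smoothly on $q$. It is injective for every $q$, since $V$ has no invariant vectors. It is solvable for a dense set of $q$. So it has a smooth solution $K(q,w)$ for all $q$. Let $\Phi$ be the time-one map of $K$. Replacing $\gamma'$ by $\Phi^{-1}\gamma'\Phi$ and $\phi$ by $\Phi^{-1}\phi$ kills the leading terms $K_\gamma$.
\end{proof}

\subsection{Smoothness on $B$}\label{sec-smooth}
Fix $l\ge2$ and $q_0\in Q$. By Lemma \ref{lem-step} we may assume $(*_m)$ with $m>l$ as large as we wish. For vector functions $v$ on $U\setminus Q$ put, in cylindrical coordinates,
$$\|v\|_l=\sup\,\rho^{-m}\max_{|\alpha|\le l}|\partial^\alpha v|,\qquad
(\mathcal Pv)(u)=\sum_\gamma\chi_\gamma(u)\big[\gamma'^{-1}\big(\gamma u+v(\gamma u)\big)-u\big].$$
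Then $\mathcal Pe=e$, and $\|e\|_0<\infty$ by Lemma \ref{lem-est}.

The bracket is the sum of $\gamma'^{-1}\gamma u-u$ and $M_\gamma\cdot v(\gamma u)$, where $M_\gamma$ is the mean value of $d\gamma'^{-1}$ on the segment from $\gamma u$ to $\gamma u+v(\gamma u)$. The first summands contribute at most a constant $C_m$ to $\|\mathcal Pv\|_l$. By (\ref{cyl}), the derivatives of $\gamma$ and $\gamma'^{-1}$ have limits as $\rho\to0$ which do not depend on $m$. So there is a constant $C$, depending on $l$ but \emph{not on} $m$, such that for small $\delta$
$$\|\mathcal Pv\|_l\le C_m+C3^{-m}\|v\|_l,\qquad \|\mathcal Pv-e\|_0\le C3^{-m}\|v-e\|_0$$
whenever $\|v\|_l\le2C_m$. Take $m$ with $C3^{-m}\le\frac12$. Then the smooth functions $\mathcal P^j0$ are bounded in $\|\cdot\|_l$ and converge to $e$. So $e$ is of class $C^{l-1}$, with derivatives $O(\rho^m)$. Since $m>l$, the map $\phi$ is of class $C^{l-1}$ on $U$, including the points of $Q$.

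The form $\sigma=\phi^*\omega_1-\omega_1$ is invariant under all words, and $\|\sigma\|_0<\infty$. A contracting step gives $\|\sigma\|_0\le C'3^{-m}\|\sigma\|_0$ with $C'$ independent of $m$. Taking $m$ large, we get $\sigma=0$.

Thus for every $l$ the map $\phi$ is symplectic and of class $C^{l-1}$ on some neighbourhood of $Q$. Contracting steps carry each point of a fixed neighbourhood of $0$ into all these neighbourhoods. The relations $\phi=\gamma'^{-1}\phi\gamma$ show that $\phi$ is a $C^\infty$ symplectomorphism on this fixed neighbourhood.

\subsection{The analytic case}
If both quadruples are analytic, the proof of Lemma \ref{lem-Q} shows that $\phi|_Q$ and $J$ are analytic. So (\ref{norm}) is achieved analytically. Let $\id+\sum_{j\ge2}\phi_j(q,w)$ be the Taylor series of $\phi$ along $Q$, and let $\Phi_N$ be its part of degree at most $N$.

The conjugacy equations express $\phi_j\circ A_\gamma-d\gamma\cdot\phi_j$ through terms of lower degree. For all complex $q$ in a fixed neighbourhood of $0$, the matrices $A_a$ generate a Zariski dense subgroup of $SL_2(\mathbb C)$. So these linear systems are injective for $j\ge2$, and by induction all $\phi_j$ are holomorphic on this neighbourhood.

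Put $E=\Phi_N-\Phi_{m-1}$. Let $\|E\|$ be the supremum of $|E(q,tv)|$ over real unit vectors $v$ and complex $q,t$ with $|q|+|t|\le\delta$. A homogeneous polynomial of degree $j$ bounded by $1$ on the real unit circle is bounded by $(\sqrt2\,|w|)^j$ on $\mathbb C^2$. So Cauchy's estimates give
\begin{equation}\label{cauchy}
|E(q,w)|\le2^{1-m}\|E\|\qquad\text{if }\ |q|+3|w|\le\delta .
\end{equation}

For each $v$ choose, from a fixed finite set of words, a word $\gamma$ with $|A_\gamma(0)v|<1/24$. If $\delta$ is small and $|t|\le2(\delta-|q|)$, then $\gamma(q,tv)$ lies in the region (\ref{cauchy}). The polynomial $E(q,tv)$ in $t$ is the Taylor polynomial of degree $N$ of $\gamma'^{-1}\Phi_N\gamma(q,tv)-\Phi_{m-1}(q,tv)$. Cauchy's estimates on this larger disc give
$$\|E\|\le C_m\delta+C2^{-m}\|E\|$$
as long as $\|E\|$ is below a fixed bound. The constants do not depend on $N$, and $C$ does not depend on $m$. Fix $m$ with $C2^{-m}\le\frac12$. By continuity in $\delta$ we obtain $\|E\|\le2C_m\delta$ for a small $\delta$ and all $N$.

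So the series converges to an analytic conjugacy $\tilde\phi$. The map $\tilde\phi^{-1}\phi$ commutes with the holonomy and differs from the identity by a map flat along $Q$. The contraction estimate of section \ref{sec-smooth}, with $\gamma'=\gamma$ and $v=0$, shows that it is the identity. Theorem \ref{thm-holrigid} is proved.

\section{Theorems on complete systems of invariants}\label{sec-final}

\subsection{The case $r=3$}
The holonomy consists of one twist $g_{23}$ and its inverse. Exchanging $S_2$ and $S_3$ if necessary, we may take $\varepsilon=1$ in Lemma \ref{lem-twist}. Theorem \ref{thm-three} now follows from Theorem \ref{thm-reduction}.

\subsection{The case $r\ge5$ and the case of indefinite quadruples}
We prove Theorem \ref{thm-rigid}. By Proposition \ref{prop-generic} we may assume that $(S_1,\dots,S_4)$ satisfies (R); this is the only genericity condition needed. By Theorem \ref{thm-holrigid}, the map $\phi:B\to B'$ induced by $H$ is a diffeomorphism with $\phi^*\omega_1'=k\omega_1$. It is analytic if the tuples are, and it conjugates all the maps $g_{jl}$. Theorem \ref{thm-reduction}, applied with the form $\omega'/k$, gives $\Psi$. Since $\Psi$ and $H$ induce the same map $\phi$, they agree on $D$.

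If $H$ is a symplectic homeomorphism, the equality $k=1$ is a local form of \cite[Proposition 2]{HLS2}, and can be seen as follows. The graph of $\pi_1$ is Lagrangian in $(\R^{2n},\omega)\times(B,-\omega_1)$. The symplectic homeomorphism $H\times\id$ takes it to the graph of the smooth map $\phi^{-1}\pi_1'$. By Proposition \ref{prop-HLS} this graph is Lagrangian too, which means that $k=1$.

\subsection{The case of definite quadruples}
Generically either $Q$ is a point or $(h_1,h_2)$ is a submersion, by Proposition \ref{prop-generic}. So Theorem \ref{thm-definite} follows from the next statement.

\begin{thm}\label{thm-flex}
If two definite quadruples are topologically equivalent, then a homeomorphism $Q\to Q'$ takes $h$ to $h'$. If a diffeomorphism $Q\to Q'$ takes $h$ to $h'$, then they are topologically equivalent.
\end{thm}

The first assertion is contained in Proposition \ref{prop-normal}. We prove the second. Rescaling the $f_i$, and changing the sign of $\omega$ if necessary, we arrange that $a_{1j}=1$ and $P=1$ along $Q$. Then $h$ determines all the $a_{ij}$ along $Q$. Doing the same for $\bS'$, we may assume that the tuples have common coordinates $(f_1,\dots,f_4,q)$ and that $a_{ij}=a_{ij}'$ on $Q$. Put $\rho=\max|f_i|$.

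\subsubsection{A Euclidean algorithm on $D$}
Let $\{i,j,l,m\}=\{1,2,3,4\}$. The signs of $f_l,f_m$ divide $Q_{ij}$ into four \emph{quadrants}, each with two \emph{faces}. A characteristic of $S_j$ contains three \emph{marked points}, where it meets the other hypersurfaces. A point $u$ inside a quadrant of $Q_{ij}$ is the middle marked point on its characteristic of $S_j$ if and only if $f_lf_ma_{jl}a_{jm}<0$.

Definiteness gives $a_{il}a_{im}a_{jl}a_{jm}<0$. Hence $u$ is the middle point on exactly one of the two characteristics through it. Let $F(u)$ be the middle point of the other one, and let $F=\id$ on the faces. Then $F:D\to D$ is continuous. It maps each quadrant homeomorphically onto a union of two quadrants with a common face.

On each quadrant $F$ has two inverse branches, one fixing each face. Consider a quadrant of $Q_{jl}$ whose points are middle points in $S_j$, and put $x=|f_m|$, $y=|f_i|$. The branch fixing the face $y=0$ leads to $Q_{ij}$. With $|f_m|,|f_l|$ as coordinates there, it is
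\begin{equation}\label{branch}
(x,y,q)\mapsto(x+\alpha y,\ \beta y,\ q+O(y)),
\end{equation}
where $\alpha,\beta$ are smooth functions equal to $|a_{jm}/a_{ij}|$ and $|a_{jl}/a_{ij}|$ on $Q$.

A \emph{run} is a maximal sequence of consecutive inverse branches fixing the same face. Three steps of a run make up the holonomy around $Q_{ijl}$, which is a twist. In the coordinates of Lemma \ref{lem-twist}, the field $\partial_x$ is transversal to $\{f_m=0\}$, because $Q$ is symplectic. The form of the twist is not affected if we add a function of $(y,z)$ to $x$, multiply $x,y$ by a common function of $z$, or change the coordinates $z$. So $Q_{jl}$ has \emph{adapted coordinates}
$$\hat x=f_m(1+O(\rho)),\qquad \hat y=f_i(b(q)+O(\rho)),\qquad \hat z=q+O(\rho)$$
in which the twist is $(\hat x+\hat y,\hat y,\hat z)$. The function $b\neq 0$ is determined by the $a_{ij}$ on $Q$, so it is the same for both tuples.

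Inside the quadrants we measure distances and derivatives in the coordinates $(\log x,\log y,q)$.

\begin{lem}\label{lem-runs}
There are constants $C$ and $\lambda>1$ with the following property for small $\delta$. Let $G$ be a composition of $N$ inverse branches forming $\nu$ runs. Let $v$ be an interior point of a quadrant, let $u=Gv$, and let all the points passed be $\delta$-close to $0$. Then
$$\rho(v)\le C\lambda^{-\nu}\rho(u),\qquad |q(u)-q(v)|\le C\rho(u),\qquad \|dG(v)\|\le C(1+\nu).$$
If $v$ lies in a fixed cone $\{\epsilon x\le y\le x/\epsilon\}$, then also $\rho(v)\le C_\epsilon N^{-1/2}\rho(u)$.
\end{lem}

\begin{proof}
Put $\mu=|a_{jl}(0)|\,xy$ on $Q_{jl}$. By (\ref{branch}) and the invariance of $\hat y$, a run of any length $M$ changes $|a_{jl}(0)|\,y$ only by a factor $1+O(\delta)$, and adds at least $cMy$ to $x$. So it multiplies $\mu$ by at least $(1-C\delta)(1+cMy/x)$.

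At the end of a run $x\ge cy$, and in the next run $x$ and $y$ exchange roles. Hence each run after the first multiplies $\mu$ by at least $1+c'M$. So does the first run, up to a constant factor, if $v$ lies in the cone. After two runs both coordinates are at least $c\rho(v)$. Since $\mu\le C\rho^2$, both bounds for $\rho(v)$ follow.

Number the runs starting from the one which ends at $u$. By what we have proved, $\rho\le\rho_j:=C\lambda^{-j}\rho(u)$ throughout run number $j$. This run changes $q$ by $O(\rho_j)$, as $\hat z$ is invariant. This bounds $|q(u)-q(v)|$.

A run is composed of a power of the twist in adapted coordinates, two changes of coordinates, and at most two maps (\ref{branch}). So the derivative of run number $j$ is $M_j+O(\rho_j)$, where
$$M_j=\begin{pmatrix}W_j&O(1)\\0&\id\end{pmatrix}$$
and $W_j$ is a non-negative $2\times2$ matrix with row sums $1$. A product of $j$ such matrices has norm at most $C(1+j)$. Let $Z_j$ be the product of the derivatives of runs $1,\dots,j$. Variation of constants gives
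$$\|Z_j\|\le C(1+j)\Big(1+\sum_{i\le j}\rho_i\|Z_{i-1}\|\Big).$$
As $\sum i\rho_i=O(\delta)$, it follows that $\|Z_j\|\le2C(1+j)$.
\end{proof}

In particular, an $F$-orbit which starts close enough to $0$ stays $\delta$-close to $0$.

\subsubsection{Conjugacy of $F$ and $F'$}
For each triple $\{i,j,l\}$, identify the adapted coordinates of the two tuples on $Q_{jl}$. Transport this diffeomorphism to $Q_{ij}$ and $Q_{il}$ along characteristics. The three maps agree on $Q_{ijl}$, and they conjugate $F$ to $F'$ in conical neighbourhoods of the faces lying in $Q_{ijl}$. There they differ from the identity by $O(\rho)$, together with first derivatives.

Cut these differences off by functions of $\log(x/y)$. We get a homeomorphism $\psi_0$ of $D$ which preserves the quadrants, moves interior points by $O(\rho)$, and conjugates $F$ to $F'$ in smaller conical neighbourhoods of all faces.

On each quadrant define $\psi_{j+1}$ by $F'\psi_{j+1}=\psi_jF$, requiring it to preserve the quadrant. These maps are homeomorphism germs of $D$, and they all agree on the faces. We have $\psi_1=\psi_0$ outside a fixed cone $\{\epsilon x\le y\le x/\epsilon\}$ in each quadrant. Inside this cone the distance between $\psi_1$ and $\psi_0$ is $O(\rho)$, by (\ref{branch}).

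Write $u=G(F^ju)$, where $G$ consists of $\nu_j$ runs, and let $G'$ be the same composition for $F'$. Then $\psi_ju=G'\psi_0F^ju$ and $\psi_{j+1}u=G'\psi_1F^ju$. These points coincide unless $F^ju$ lies in the cone. In that case we apply the bound for $dG'$ along the segment from $\psi_0F^ju$ to $\psi_1F^ju$, and take the geometric mean of the two bounds for $\rho(F^ju)$. This gives
\begin{equation}\label{cauchyseq}
\operatorname{dist}(\psi_{j+1}u,\psi_ju)\le C(1+\nu_j)\,\lambda^{-\nu_j/2}\,(1+j)^{-1/4}\rho(u).
\end{equation}

Each run contains a bounded number of points of the cone, since $x/y\ge cM$ after $M$ steps. So the sum of these distances over $j\ge j_0$ is $O((1+j_0)^{-1/4}\rho(u))$. By continuity along the segments and induction on $j$, the same bound keeps all the points involved in the domain of Lemma \ref{lem-runs}. Thus the $\psi_j$ are defined on a common neighbourhood of $0$ and converge uniformly. So do their inverses, which arise from $\psi_0^{-1}$ by the same construction. The limit $\psi$ is a homeomorphism of $D$ which preserves the quadrants and satisfies $\psi F=F'\psi$.

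\subsubsection{Extension to $\R^{2n}$}
The map $F$ sends both outer marked points of a characteristic to the middle one. So $\psi$ takes the marked points of a characteristic of $S_j$ to those of a characteristic of $S_j'$. It keeps their order, which is determined by the signs of the $f_i$ and $a_{ij}$.

Extend $\psi$ to each characteristic affinely between the marked points and by translations outside them, using the time of $X_{f_j}$. We obtain a homeomorphism $H$ of $\bigcup S_j$ which respects the characteristics and the signs of all $f_i$. Every point of an orthant $\{\sigma_if_i\ge0\}$, $\sigma_i=\pm1$, is uniquely of the form $u+t(\sigma_1,\dots,\sigma_4,0)$, with $u$ on its boundary and $t\ge0$. Send this point to $H(u)+t(\sigma_1,\dots,\sigma_4,0)$. This is a topological equivalence, and Theorem \ref{thm-flex} is proved.

\subsection{Functional moduli}\label{sec-count}
The first assertion of Theorem \ref{thm-moduli} is Theorem \ref{thm-reduction}. The second has the following meaning, in the spirit of the count in \cite{DJZ}.

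\begin{prop}
Let $r\ge4$ and $d=2n-2$. The number of moduli of $\ell$-jets of holonomies of regular tuples, under symplectic conjugacy, is
$$\Big(\frac{r(r-3)}2+o(1)\Big)\frac{\ell^d}{d!}\qquad\text{as }\ \ell\to\infty .$$
\end{prop}

\begin{proof}
Fix $2\le j<l\le r$. Let $\chi$ be the time-one map of a Hamiltonian on $Q_{jl}$ which is divisible by $\prod_{m\ne j,l}f_m^2$. Extend $\chi$ to a diffeomorphism $\tilde\chi$ of $S_j$ which is the identity on all $Q_{jm}$ with $m\ne l$. The closed form $\tilde\chi^*\omega-\omega$ on $S_j$ vanishes at $0$ and has zero pullback to every $Q_{jm}$, including $Q_{jl}$.

Take coordinates which include the $f_i$. Pull this form back by the projection to $S_j$ along the $f_j$-axis, and add it to $\omega$. In the new tuple $\pi_j$ is replaced by $\pi_j\tilde\chi$, and the other projections are unchanged. So $g_{jl}$ is multiplied by a conjugate of $\chi^{-1}$, and the maps attached to the other pairs stay the same.

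Thus the $\binom{r-1}2$ maps $g_{jl}$ can be varied independently. Each of them runs over a set of $\ell$-jets of dimension $(1+o(1))\ell^d/d!$, and the group of $\ell$-jets of symplectomorphisms has a dimension of the same form. Since $\binom{r-1}2-1=r(r-3)/2$, this gives the lower bound. The upper bound follows because $g_{23}$ can be normalized by Lemma \ref{lem-twist}.
\end{proof}

\end{document}
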